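\documentclass[a4paper,aps,prd,10pt,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact Results for Particle Creation in Bouncing Cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the creation of scalar particles in Wheeler-DeWitt
bounces filled with radiation, or with radiation and dust. For the
radiation bounce, we decompose the Bogoliubov coefficient exactly into two
non-negative terms, for every mass, momentum and curvature coupling
$\xi<1/6$. It follows that the occupation of each mode exceeds
$4\cos^2(\pi\sqrt{6\xi}/3)$ times its conformal value. This constant is
optimal: for any $\xi$, it is the limiting ratio of the total yields when
the mass is much larger than the bounce energy scale. In particular, minimal
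coupling always creates more than four times as many particles as conformal
coupling. In the minimal coupling case, we determine the spectrum up to
absolute constants for all masses and momenta, and its infrared part in
closed form for light particles. We then prove that a small dust component
adds to the particle number a term inversely proportional to the mass, which
fixes the mass below which dust matters. Any non-zero mass removes the
infrared divergence caused by dust, and the relic energy density tends to a
finite, non-zero value as the mass goes to zero.
\end{abstract}

\maketitle

\section{Introduction}

Bouncing models replace the initial singularity by a regular passage from
contraction to expansion~\cite{Novello,Battefeld}. The curvature is large
during this passage, and quantum fields which start in their vacuum come out
of it excited. The particles so created can survive as relics and may
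compete with the fluids driving the background. Hence, one needs to know how
their number depends on their mass, on their coupling to curvature, and on
the matter content of the model.

Celani, Pinto-Neto and Vitenti~\cite{Celani} examined this question for the
de Broglie-Bohm solutions of the Wheeler-DeWitt equation with
radiation~\cite{Peter}, and with radiation and dust~\cite{PintoNeto}. The
conformally coupled field in the radiation bounce had been solved
exactly~\cite{Audretsch}. For minimal coupling, they integrated the mode
equation numerically and found a particle number insensitive to the mass and
to the presence of dust. They noted two exceptions: particles heavier than
the bounce energy scale, and an infrared divergence for massless particles
when dust is present. Fermions were later treated in Ref.~\cite{Scardua},
and other bounces in Refs.~\cite{Quintin,Haro}.

The closest rigorous result we know is due to Ageeva and
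Stepanov~\cite{Ageeva}. They use scattering trace identities to bound from
below the number of massless, minimally coupled quanta, and they include the
radiation bounce among their examples. Those identities fix moments of
$\ln(1+n_k)$, where $n_k$ is the occupation number, and give no upper bound
on the particle number. Monodromy methods yield formal expressions for $n_k$
in asymptotically static universes~\cite{Fiol}. For heavy fields, the usual
tool is the Stokes phenomenon~\cite{Enomoto,Hashiba,Chung}, which provides
asymptotic estimates.

The aim of this paper is to obtain results which hold at every mass, and to
settle the two exceptions above. The main one is the exact
identity~\eqref{eq:main}. It implies the inequality~\eqref{eq:lower} for
each mode, which Eq.~\eqref{eq:heavyN} shows to be optimal. For minimal
coupling, we also obtain the two-sided estimate~\eqref{eq:global} of the
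whole spectrum, and the law~\eqref{eq:dust} for the effect of dust. We work
with test fields, and use no numerical integration.

Some of our tools are classical. Integrating a Wronskian along a complex ray
is Hille's Green transform~\cite{Hille}. Cosine prefactors attached to
complex turning points and singularities are familiar from semiclassical
reflection above a barrier~\cite{Pokrovskii,Berry}. What we add is that, in
this problem, such a prefactor is an exact lower bound, with a positive
remainder and no small parameter. Our treatment of long wavelengths builds
on the adiabatic invariants of Ref.~\cite{Celani} and on the standard
expansion of Ref.~\cite{Mukhanov}.

In Sec.~\ref{sec:setup}, we define the models and the quantities to be
calculated. Section~\ref{sec:rad} deals with the radiation bounce, and
Sec.~\ref{sec:dust} with the two-fluid model. We summarize in
Sec.~\ref{sec:concl}. The estimates on the real time axis are proved in
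Appendix~\ref{app:A}, and those in imaginary time in Appendix~\ref{app:B}.

\section{Particle Production Through the Bounce}
\label{sec:setup}

We measure conformal time in units of the bounce duration $\eta_b$, wave
numbers in units of $1/\eta_b$, and the scale factor in units of its minimum
$a_b$. The background and the mode equation are~\cite{Celani}
\begin{gather}
a=\sqrt{1+\eta^2}+\gamma\eta^2,\qquad 0\le\gamma\le1,\\
\phi''+\left[\omega^2-(1-6\xi)\frac{a''}{a}\right]\phi=0,\quad
\omega^2=k^2+r^2a^2. \label{eq:mode}
\end{gather}
Here $r=ma_b\eta_b$ is the dimensionless mass, and $4\gamma$ is the ratio of
the dust and radiation densities at the bounce. We exclude the point
$k=r=0$. Throughout, $C$ denotes positive constants which depend at most on
$\xi$. The same applies to the constants implied by $O(\cdot)$, and
$f\asymp g$ means $g/C\le f\le Cg$.

We will use the WKB theorem with error bounds
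(Ref.~\cite{Olver}, Chap.~6, Theorems 2.1 and 2.2). For $f>0$, the equation
$y''=(f^2+g)y$ has solutions $f^{-1/2}e^{\pm\int f}(1+\epsilon_\pm)$, and
$y''=(-f^2+g)y$ has solutions $f^{-1/2}e^{\pm i\int f}(1+\epsilon_\pm)$. On
an interval, $|\epsilon_\pm|$ and $|\epsilon_\pm'|/2f$ are at most
$e^{\mathcal V}-1$, where
\begin{equation}
\mathcal V=\int\left[f^{-1/2}\bigl|(f^{-1/2})''\bigr|+|g|/f\right].
\label{eq:V}
\end{equation}

For $\eta\ge0$, the functions $a$ and $\omega$ are non-decreasing, and
\begin{equation}
\frac{|a^{(j)}|}{a}+\frac{|\omega^{(j)}|}{\omega}\le\frac{C}{(1+\eta)^j},
\qquad j=1,2,3. \label{eq:deriv}
\end{equation}
Thus $\mathcal V=O(1/\chi)$ on $[\eta,\infty)$, where
\begin{equation}
\chi(\eta)=(1+\eta)\,\omega(\eta).
\end{equation}
From now on, $\phi$ is the mode of the adiabatic vacuum in the far future,
$\phi\sim(2\omega)^{-1/2}e^{-i\int\omega}$. Since the background is even,
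the mode of the past vacuum is $\phi^*(-\eta)$. Evaluating their Wronskian
at the bounce gives the occupation number,
\begin{equation}
n_k=b^2,\qquad \phi^*\phi'\big|_{\eta=0}=-\frac{b+i}{2}, \label{eq:b}
\end{equation}
where $b$ is real and the imaginary part expresses the normalization. The
WKB error being locally uniform in the parameters, $b$ is continuous in
$(k,r,\gamma)$.

The comoving particle number is
\begin{equation}
N(r,\gamma)=\frac1{2\pi^2}\int_0^\infty k^2n_k\,\dd k .
\end{equation}
The physical number density is $n=N/(a\,a_b\eta_b)^3$, and the energy
density of massive particles at late times is $mn$.

\section{Bouncing with Radiation}
\label{sec:rad}

In this section $\gamma=0$, so that $a''/a=(1+\eta^2)^{-2}$. We define
\begin{equation}
\mu^2=6\xi,\qquad \lambda=r+\frac{k^2}{r},\qquad
\varepsilon=e^{-\pi\lambda/2},
\end{equation}
with $\varepsilon=0$ if $r=0$. The function $y(x)=\phi(-ix)$ satisfies
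\begin{equation}
y_{xx}=Qy,\qquad Q=k^2+r^2(1-x^2)-\frac{1-\mu^2}{(1-x^2)^2}. \label{eq:y}
\end{equation}
We continue it from $\eta>0$ to the closed first quadrant of the $x$ plane,
where the only singular point is $x=1$. By the theory of irregular singular
points (Ref.~\cite{Olver}, Chap.~7), the asymptotic form of $\phi$ and of
its derivative holds in this whole quadrant. For $r>0$ it reads
\[
\phi\sim(2r\eta)^{-1/2}\exp\left[-\tfrac i2(r\eta^2+\lambda\ln\eta)\right].
\]
Hence, up to a constant phase,
\begin{equation}
y\sim\begin{cases}
\sqrt{\varepsilon/2rx}\;e^{i(rx^2-\lambda\ln x)/2}, & r>0,\\[2pt]
e^{-kx}/\sqrt{2k}, & r=0.
\end{cases} \label{eq:asy}
\end{equation}
In both cases, $y$ decays along any ray of direction $e^{i\pi/3}$.

Since $Q$ is real on the real axis, the flux $\Im(y^*y_x)$ is constant on
each side of $x=1$. Equations~\eqref{eq:b} and~\eqref{eq:asy} give
\begin{equation}
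2\Im(y^*y_x)=\begin{cases} b, & 0\le x<1,\\ \varepsilon, & x>1,\end{cases}
\label{eq:flux}
\end{equation}
and also $\Re(y^*y_x)=-1/2$ at $x=0$. The particle number is therefore
determined by the jump of the flux at $x=1$.

\subsection{Conformal Coupling}

For $\xi=1/6$ there is no singularity, and hence no jump. We recover the
result of Ref.~\cite{Audretsch}, $b=\varepsilon$, that is,
\begin{equation}
n_k^{\rm c}=e^{-\pi\lambda},\qquad
N_{\rm c}=\frac{r^{3/2}}{8\pi^3}\,e^{-\pi r}.
\end{equation}
(The number density quoted in the preprint of Ref.~\cite{Celani} lacks the
factor $\pi^{-3}$.)

\subsection{Arbitrary Coupling}

\subsubsection{An Exact Identity}

Let us write $s=x-1=e^\tau$, with $\tau=t+i\theta$, and $y=s^{1/2}w$. Then
$w_{\tau\tau}=Uw$, where
\begin{equation}
U=\frac14-\frac{1-\mu^2}{(2+s)^2}+k^2s^2-r^2s^3(2+s). \label{eq:U}
\end{equation}
The flux along the ray of angle $\theta$ is $j=2\Im(w^*w_\tau)$. It obeys
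\begin{equation}
\partial_tj=2|w|^2\Im U. \label{eq:green}
\end{equation}
By Eq.~\eqref{eq:flux}, $j=\varepsilon$ for $\theta=0$, and $j=-b$ for
$\theta=\pi$, $|s|\le1$.

Suppose now that $\xi<1/6$, and choose the root $\mu$ with
$0\le\Re\mu<1$. As $U=\mu^2/4+O(s)$, the Frobenius expansion at $s=0$ gives
\[
w=w_0+O\bigl(|\tau|\,|s|^{1-\Re\mu/2}\bigr),\qquad
w_{0,\tau\tau}=\tfrac14\mu^2w_0,
\]
together with the corresponding statement for $w_\tau$. Here the implied
constant may depend on $k$ and $r$. Because
$w_0=O(|\tau|\,|s|^{-\Re\mu/2})$, the remainder does not contribute to the
flux as $t\to-\infty$. Thus $j$ tends to
$J(\theta)=2\Im(w_0^*w_{0,\tau})$, which is independent of $t$. Using
$\partial_\theta w_0=iw_{0,\tau}$, we find
\begin{equation}
J'=\tfrac12\mu^2|w_0|^2-2|w_{0,\tau}|^2,\qquad J''=-\mu^2J. \label{eq:J}
\end{equation}
Any solution of the last equation satisfies
\begin{equation}
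J(\theta+\tfrac\pi3)+J(\theta-\tfrac\pi3)=c\,J(\theta),\quad
c\equiv2\cos\frac{\pi\mu}{3}.
\end{equation}
Applying this twice,
\begin{equation}
J(\pi)=(c^2-1)\,J(\pi/3)-c\,J(0). \label{eq:three}
\end{equation}

The reason for choosing the angle $\pi/3$ is that, on the ray
$s=\varrho e^{i\pi/3}$, all the terms of $\Im U$ have the same sign:
\begin{equation}
\Im U=\frac{\sqrt3}{2}\left[k^2\varrho^2+r^2\varrho^4+
\frac{(1-6\xi)\varrho(4+\varrho)}{(4+2\varrho+\varrho^2)^2}\right].
\label{eq:ImU}
\end{equation}
The flux vanishes at the far end of this ray, so Eq.~\eqref{eq:green} gives
$J(\pi/3)=-D$, with
\begin{equation}
D=2\int_0^\infty\bigl|y(1+\varrho e^{i\pi/3})\bigr|^2\,\Im U\,
\frac{\dd\varrho}{\varrho^2}>0 .
\end{equation}
Inserting $J(0)=\varepsilon$ and $J(\pi)=-b$ into Eq.~\eqref{eq:three}, and
noting that $c>1$ for $\xi<1/6$, we arrive at our main identity,
\begin{equation}
\sqrt{n_k}=b=c\,e^{-\pi\lambda/2}+(c^2-1)\,D . \label{eq:main}
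\end{equation}
Consequently, for every $\xi<1/6$, every mass and every mode,
\begin{equation}
n_k>4\cos^2\!\left(\frac{\pi\sqrt{6\xi}}{3}\right)n_k^{\rm c}.
\label{eq:lower}
\end{equation}
For $\xi<0$ the cosine is hyperbolic. Note that $n_k$ never vanishes, even
for $r=0$.

\subsubsection{Heavy Particles}

We now show that the constant in Eq.~\eqref{eq:lower} cannot be improved.
Let $\xi$ be any real number, and let $r\to\infty$ with $k/r^{2/3}\to0$. Put
$s=s_0\sigma$, where $s_0=(2r^2)^{-1/3}$. Then $U\to\mu^2/4-\sigma^3$,
locally uniformly in $\sigma$. On the ray $\theta=\pi/3$,
\[
\Re U\ge|\sigma|^3-\tfrac12k^2s_0^2|\sigma|^2-\tfrac14|1-6\xi| ,
\]
which is positive for $|\sigma|\ge\sigma_1$, with $\sigma_1$ independent of
$r$. In this region
$\partial_t^2|w|^2=2|w_\tau|^2+2|w|^2\Re U\ge0$. Since $w$ tends to zero,
$|w|$ is decreasing there.

Rescale $w$ so that $|w|^2+|w_\tau|^2=1$ at $\sigma=\sigma_1e^{i\pi/3}$.
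Every sequence of such solutions has a subsequence converging, with its
derivative, to a non-zero solution of the limiting equation. This solution
is bounded as $|\sigma|\to\infty$ along the ray, so it is a multiple of the
Macdonald function
\begin{equation}
w_\infty=K_{\mu/3}\!\left(\tfrac23e^{-i\pi/2}\sigma^{3/2}\right).
\end{equation}

The fluxes of $w_\infty$ are constant along each of the rays $\theta=0$,
$\pi/3$, $\pi$, where $\sigma^3$ is real. The first equals $3\pi/2$, by the
large argument expansion of $K_{\mu/3}$. The second vanishes, because
$w_\infty$ is real on that ray. For $\mu^2<1$, Eq.~\eqref{eq:three} shows
that the third is $-3\pi c/2$. This remains true for all real $\mu^2$, since
both the flux at $\sigma=-1$ and $c$ are real-analytic in $\mu^2$. The ratio
$-b/\varepsilon$ of the fluxes of $w$ at $\sigma=-1$ and $\sigma=1$ does not
depend on the normalization. Therefore,
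\begin{equation}
b/\varepsilon\to c,\qquad r\to\infty,\quad k/r^{2/3}\to0. \label{eq:heavy}
\end{equation}

To integrate over modes, we need a uniform estimate. Define
\begin{equation}
S=\int_0^1\sqrt{k^2+r^2(1-x^2)}\,\dd x .
\end{equation}
In Appendix~\ref{app:B} we prove that, for $k^2+r^2\ge1$,
\begin{equation}
n_k\le Ce^{-4S}\ \ (\text{all }\xi),\qquad
n_k\asymp e^{-4S}\ \ (\xi<1/6). \label{eq:S}
\end{equation}
Set $k=q\sqrt r$, with $r\ge1$. Since $\sqrt{k^2+v^2}-v$ decreases with $v$,
\[
S-\frac{\pi r}{4}\ge\sqrt{k^2+r^2}-r\ge\frac{q^2}{2+q}.
\]
Thus $e^{\pi r}n_k$ is bounded by $Ce^{-4q^2/(2+q)}$, and it tends to
$c^2e^{-\pi q^2}$ by Eq.~\eqref{eq:heavy}. Dominated convergence yields, for
every real $\xi$,
\begin{equation}
\lim_{r\to\infty}\frac{N}{N_{\rm c}}
=4\cos^2\!\left(\frac{\pi\sqrt{6\xi}}{3}\right). \label{eq:heavyN}
\end{equation}

Hence the coupling does not become irrelevant for heavy particles, although
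its term in Eq.~\eqref{eq:mode} is $O(r^{-2})$ relative to $\omega^2$ at all
real times. For $1/6<\xi<2/3$ the limit is smaller than one, and it vanishes
at $\xi=3/8$.

\subsection{Minimal Coupling}

For $\xi=0$ we have $c=2$, so that $b=2\varepsilon+3D$ and
$n_k>4n_k^{\rm c}$. In this case, $b$ can also be expressed through a single
real function. We have $w_0=A\tau+B$, and Eq.~\eqref{eq:J} gives
$J'=-2|A|^2$, whence $b=2\pi|A|^2-\varepsilon$. Let $u$ be the solution,
analytic at $x=1$, of
\begin{equation}
\frac{[(x^2-1)u_x]_x}{x^2-1}=[k^2-r^2(x^2-1)]\,u,\quad u(1)=1. \label{eq:u}
\end{equation}
Then $Y=\sqrt{x^2-1}\,u$ solves Eq.~\eqref{eq:y}. Evaluating its Wronskian
with $y$ at $x\to1$, we get $Yy_x-Y_xy=\sqrt2A$. Therefore,
\begin{equation}
b=\pi\,|Yy_x-Y_xy|^2-\varepsilon, \label{eq:W}
\end{equation}
and the Wronskian can now be evaluated at $x\to\infty$ by means of
Eq.~\eqref{eq:asy}.

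\subsubsection{Massless Case}

For $r=0$, Eq.~\eqref{eq:W} becomes
\begin{equation}
n_k=\frac{\pi^2F(k)^4}{4k^2},\qquad F(k)=\lim_{x\to\infty}2kxe^{-kx}u(x).
\label{eq:F}
\end{equation}
Equation~\eqref{eq:u} reads $u_{xx}+2Hu_x=k^2u$, where $H=x/(x^2-1)$ lies
between $1/x$ and $1/(x-1)$. For each of these three coefficients, the
solution with $u(1)=1$, $u_x(1)=0$ is increasing. The logarithmic
derivatives $p=u_x/u$ for two of them satisfy
\[
(p_1-p_2)_x+(p_1+p_2+2H_1)(p_1-p_2)=2(H_2-H_1)p_2 ,
\]
so a larger $H$ gives a smaller $u$. Solving the two extreme cases,
\[
\frac{\sinh ks}{ks}\le u\le\frac{k\cosh ks+\sinh ks}{kx},
\]
and thus
\begin{equation}
e^{-k}\le F(k)\le(1+k)e^{-k}.
\end{equation}
The particle number $N_0=\frac18\int_0^\infty F^4\dd k$ and the comoving
energy $E_0=\frac18\int_0^\infty kF^4\dd k$ then obey
\begin{equation}
\frac1{32}\le N_0\le\frac{103}{1024},\qquad
\frac1{128}\le E_0\le\frac{231}{4096}.
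\end{equation}
The numerical values of Ref.~\cite{Celani}, $0.067$ and $0.03$, lie in these
intervals. For comparison, the identity
$\int_0^\infty k^2\ln(1+n_k)\dd k=\frac\pi8\int(a''/a)^2\dd\eta$ of
Ref.~\cite{Ageeva}, combined with $n_k\ge\ln(1+n_k)$, gives $N_0\ge5/256$.

\subsubsection{Massive Case}

For $r>0$, Eq.~\eqref{eq:W} gives the exact spectrum
\begin{equation}
\begin{split}
n_k&=e^{-\pi\lambda}\left(\frac\pi2\mathcal T-1\right)^2,\\
\mathcal T&=\lim_{x\to\infty}\left(rx^3u^2+\frac{x}{r}u_x^2\right).
\end{split}
\end{equation}
No cancellation occurs here, since $\pi\mathcal T/2>3$ by
Eq.~\eqref{eq:main}.

In Appendix~\ref{app:A} we show that $n_k\asymp1/(k^2+r)$ when $k^2+r$ is
small. On compact sets of $(k,r)$ away from the origin, $n_k$ is continuous
and positive. Together with Eq.~\eqref{eq:S}, this proves that
\begin{equation}
n_k\asymp\left(1+\frac1{k^2+r}\right)e^{-4S} \label{eq:global}
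\end{equation}
for all masses and momenta, with absolute constants.

By dominated convergence, $N(r,0)$ is continuous and positive for $r\ge0$.
In particular $N(r,0)\to N_0$ as $r\to0$, which is the insensitivity to the
mass observed in Ref.~\cite{Celani}. Using also Eq.~\eqref{eq:heavyN}, we
get
\begin{equation}
N(r,0)\asymp(1+r)^{3/2}e^{-\pi r},\qquad r\ge0. \label{eq:Nall}
\end{equation}

For light particles, the transition between the two infrared behaviors in
Eq.~\eqref{eq:global} can be given in closed form. At fixed $q=k/\sqrt r$,
Eqs.~\eqref{eq:scaling} and~\eqref{eq:I1} give
\begin{equation}
\lim_{r\to0}r\,n_k=\frac{\pi^4}{4}\,
\frac{e^{-\pi q^2/2}}{\left|\Gamma\!\left(\frac34+\frac{iq^2}{4}\right)\right|^4}.
\label{eq:plateau}
\end{equation}
At $q=0$ this equals $\Gamma(1/4)^4/16\approx10.8$. It replaces the
coefficient $\pi^2\approx9.87$ obtained by a fit in Ref.~\cite{Celani}.

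\section{Bouncing with Radiation and Dust}
\label{sec:dust}

In this section $\xi=0$. We introduce
\begin{equation}
\Lambda=(r\gamma)^{-1/3},\qquad L=\int_0^\infty\frac{\dd\eta}{a^2},
\end{equation}
where $L\to\pi/2$ as $\gamma\to0$. For very light particles, $\Lambda$ sets
the time at which the Hubble rate in the dust era equals the mass.

Two results of Appendix~\ref{app:A} are needed. The first is the bound
\begin{equation}
n_k\le C\left[\frac1{k^2(1+k^2)}+\gamma^4\min(k^{-6},\Lambda^6)\right],
\label{eq:bound}
\end{equation}
valid for all $k>0$, $r\ge0$ and $0\le\gamma\le1$. The second is that, if
$\gamma\Lambda\to\infty$ at fixed $q=k\Lambda$,
\begin{equation}
\frac{n_k}{\gamma^4\Lambda^6}=L^2\,\mathcal I_2(q)^2+o(1). \label{eq:dustscale}
\end{equation}
The positive function $\mathcal I_2$, defined in Eq.~\eqref{eq:Ip}, contains
no parameters. By Eq.~\eqref{eq:bound}, it is at most $C\min(1,q^{-3})$.
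Hence
\begin{equation}
\mathcal C=\frac18\int_0^\infty q^2\,\mathcal I_2(q)^2\,\dd q
\end{equation}
is a finite, positive, pure number.

We claim that, as $\gamma\to0$,
\begin{equation}
N(r,\gamma)=\left[N(r,0)+\mathcal C\,\frac{\gamma^3}{r}\right][1+o(1)],
\label{eq:dust}
\end{equation}
uniformly for $0<r\le r_0$, where $r_0$ is any fixed number.

It suffices to check this along sequences for which $r\to r_\infty$ and
$\gamma^3/r$ has a limit in $[0,\infty]$. Fix a small $k_0$ and a large
$q_0$. By continuity and Eq.~\eqref{eq:bound}, the contribution of the modes
$k>k_0$ converges to their contribution to $N(r_\infty,0)$. If
$\gamma^3/r\to0$, the remaining modes give at most $C(k_0+\gamma^3/r)$,
because $\gamma^4\Lambda^3=\gamma^3/r$. Otherwise,
$\gamma\Lambda=(\gamma^2/r)^{1/3}\to\infty$. The modes $q_0/\Lambda<k<k_0$
then give at most $C(k_0+q_0^{-3}\gamma^3/r)$. For $q\le q_0$,
Eq.~\eqref{eq:bound} shows that $q^2n_k/\gamma^4\Lambda^6$ is bounded, so by
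Eq.~\eqref{eq:dustscale} these modes give
\[
\frac{\gamma^3}{r}\left[\frac18\int_0^{q_0}q^2\mathcal I_2^2\,\dd q+o(1)\right].
\]
Now let $k_0\to0$ and $q_0\to\infty$. Since $N(r,0)$ is continuous and
bounded away from zero on $[0,r_0]$, Eq.~\eqref{eq:dust} follows.

Thus dust leaves the particle number unchanged if and only if
$r/\gamma^3\to\infty$. In terms of the present density parameters and of
$x_b=a_0/a_b$, one has~\cite{Celani} $\gamma=\Omega_{m0}/(4x_b\Omega_{r0})$
and $1/(a_b\eta_b)=x_b^2\sqrt{\Omega_{r0}}H_0$. The mass corresponding to
$r=\gamma^3$ is then
\begin{equation}
m_*=\frac{\Omega_{m0}^3}{64\,\Omega_{r0}^{5/2}}\frac{H_0}{x_b}
\approx7\times10^6\,\frac{H_0}{x_b},
\end{equation}
for $\Omega_{m0}=0.3$ and $\Omega_{r0}=8\times10^{-5}$. This is below
$10^{-4}H_0$ for any bounce preceding nucleosynthesis, $x_b>10^{11}$.

Finally, let $r\to0$ at fixed $\gamma>0$. The modes $k>q_0/\Lambda$
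contribute at most $C(r+q_0^{-3}\gamma^3)$ to $rN$, and the others are
treated as above. We obtain
\begin{equation}
\lim_{r\to0}rN(r,\gamma)=\left(\frac{2L}{\pi}\right)^2\mathcal C\,\gamma^3.
\label{eq:relic}
\end{equation}
The number of particles diverges in the massless limit, but their late time
energy density $mn$ does not. Relative to the background dust density
$\rho_m=3\gamma/[2\pi Ga^3(a_b\eta_b)^2]$, it tends to
\begin{equation}
\lim_{m\to0}\frac{mn}{\rho_m}
=\frac{8L^2\mathcal C}{3\pi}\,\frac{G\gamma^2}{(a_b\eta_b)^2}.
\end{equation}
Here the late time limit is taken first. This ratio is suppressed both by
$\gamma^2$ and by the bounce curvature in Planck units. For a field with any
non-zero mass, no restriction on the size or the age of the contracting
universe is needed to make the relic density finite.

\section{Conclusion}
\label{sec:concl}

We have analyzed scalar particle creation in the bouncing models of
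Ref.~\cite{Celani} without restricting the mass. For the radiation bounce
and $\xi<1/6$, the Bogoliubov coefficient is the sum of an explicit term and
a positive remainder, Eq.~\eqref{eq:main}. The explicit term gives a lower
bound for every mode, and it gives the leading yield of heavy particles. For
minimal coupling, the ratio $N/N_{\rm c}$ is always larger than four and
tends to four at large mass. The spectrum and the total number are
determined up to absolute constants by Eqs.~\eqref{eq:global}
and~\eqref{eq:Nall}.

With dust, the particle number follows Eq.~\eqref{eq:dust}. This proves the
insensitivity to dust found numerically, shows that it fails at
$r\sim\gamma^3$, and turns the infrared divergence into the finite relic
density~\eqref{eq:relic}.

Our two-fluid results are restricted to minimal coupling and to bounded
$r$, and the number $\mathcal C$ is given as an integral which we have not
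evaluated. We have also not included the backreaction of the particles on
the bounce.

\appendix

\section{Adiabatic Invariants}
\label{app:A}

In this appendix $\xi=0$ and $\eta\ge0$. The field $\varphi=\phi/a$ obeys
$(a^2\varphi')'+a^2\omega^2\varphi=0$. For a real solution of this equation,
define
\[
\zeta=a\left(\omega^{1/2}\varphi+i\omega^{-1/2}\varphi'\right),\qquad
h=\frac{(a^2\omega)'}{2a^2\omega^2}.
\]
Then $\zeta'=-i\omega\zeta+\omega h\zeta^*$, and therefore
\begin{equation}
\left(|\zeta|^2+h\Im\zeta^2\right)'=h'\Im\zeta^2. \label{eq:inv}
\end{equation}
By Eq.~\eqref{eq:deriv}, $|h^{(j)}|\le C/[\omega(1+\eta)^{j+1}]$ for
$j=0,1,2$. Hence $|h|$ and $\int_\eta^\infty|h'|$ are $O(1/\chi)$.
Gronwall's inequality shows that $I[\varphi]=\lim_{\eta\to\infty}|\zeta|^2$
exists, and that
\begin{equation}
I[\varphi]=|\zeta(\eta)|^2\,[1+O(1/\chi)] \label{eq:I}
\end{equation}
wherever $\chi$ exceeds a large constant $\chi_0$. While $\chi$ grows from
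$1$ to $\chi_0$, the quantity $1+\eta$ grows by at most a factor $\chi_0$,
and $|(\ln|\zeta|^2)'|\le C/(1+\eta)$. Thus
$I[\varphi]\asymp|\zeta(\eta)|^2$ wherever $\chi\ge1$.

Let $I[\cdot,\cdot]$ be the symmetric bilinear form associated with $I$. Let
$\varphi_e$ and $\varphi_o$ be the solutions with
$(\varphi,\varphi')=(1,0)$ and $(0,1)$ at $\eta=0$. At late times, the
constant Wronskian of $\phi$ with $a\varphi$ approaches
$i\zeta^*e^{-i\int\omega}/\sqrt2$. At $\eta=0$, it equals $-\phi'(0)$ for
$\varphi_e$ and $\phi(0)$ for $\varphi_o$. Comparing with Eq.~\eqref{eq:b},
\begin{equation}
b=I[\varphi_e,\varphi_o].
\end{equation}

Consider first $\omega(0)\ge1$. The solutions $\omega(0)^{-1/2}\varphi_e$
and $\omega(0)^{1/2}\varphi_o$ have $\zeta(0)=1$ and $\zeta(0)=i$, so
$|b|\le C$ by the Cauchy-Schwarz inequality. If $k\ge1$, we insert
\[
\Im\zeta^2=\frac{(\Re\zeta^2)'}{2\omega}-h|\zeta|^2
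\]
on the right-hand side of Eq.~\eqref{eq:inv} and integrate by parts. Since
$h(0)=0$, this gives $I[\varphi]=|\zeta(0)|^2[1+O(k^{-2})]$ for every real
solution. By polarization, $b=O(k^{-2})$.

Consider next $\omega(0)<1$. Define $\eta_*$ by $\chi(\eta_*)=1$, and put
$\ell=1+\eta_*=1/\omega(\eta_*)$. We have
\begin{equation}
\varphi_e(\eta)=1-\int_0^\eta\!\frac{\dd\eta_1}{a(\eta_1)^2}
\int_0^{\eta_1}\!a^2\omega^2\varphi_e\,\dd\eta_2 . \label{eq:volterra}
\end{equation}
As $a$ and $\omega$ are non-decreasing, it follows that
$1-\eta^2/2\ell^2\le\varphi_e\le1$ and $|\varphi_e'|\le1/\ell$ on
$[0,\eta_*]$. Therefore,
\[
I[\varphi_e]\asymp a(\eta_*)^2/\ell\asymp\ell+\gamma^2\ell^3 .
\]
On the same interval,
$\varphi_o=\varphi_e\int_0^\eta(a\varphi_e)^{-2}\dd\eta_1$. Set
\[
L_*=\int_0^{\eta_*}\frac{\dd\eta}{(a\varphi_e)^2}=L+O(1/\ell).
\]
At $\eta_*$, the solution $\varphi_d=L_*\varphi_e-\varphi_o$ vanishes and
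has derivative $-1/(a^2\varphi_e)$. Hence
$I[\varphi_d]\asymp\ell/a(\eta_*)^2$, and $I[\varphi_e,\varphi_d]=O(1)$ by
the Cauchy-Schwarz inequality. We conclude that
\begin{equation}
b=[L+O(1/\ell)]\,I[\varphi_e]+O(1). \label{eq:IR}
\end{equation}

The definition of $\ell$ implies $\ell\le1/k$. Since
$a(\eta_*)\ge\gamma\ell^2/2$, it also implies $\ell^3\le2\Lambda^3$. Hence
$|b|\le C(\ell+\gamma^2\ell^3)$, together with the estimates for
$\omega(0)\ge1$, proves Eq.~\eqref{eq:bound}. For $\gamma=0$ we have
$\ell\asymp(k^2+r)^{-1/2}$, and Eq.~\eqref{eq:IR} gives
$n_k\asymp1/(k^2+r)$ when $\ell$ is large.

It remains to take the scaling limits. We treat two cases, labeled by $p$.
For $p=1$, let $\gamma=0$ and $\Lambda_1=r^{-1/2}\to\infty$. For $p=2$, let
$\Lambda_2=\Lambda$ and $\gamma\Lambda\to\infty$. Put $\eta=\Lambda_pz$ and
$k=q/\Lambda_p$. In both cases $r\Lambda_pa\to z^p$ and
$\Lambda_p\omega\to\hat\omega=\sqrt{q^2+z^{2p}}$, locally uniformly.

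In the variable $z$, the kernel of Eq.~\eqref{eq:volterra} is uniformly
bounded on bounded intervals and converges pointwise. Its iterates show that
$\varphi_e$ converges, with its derivative, to the regular solution of
\[
(z^{2p}v_z)_z+z^{2p}\hat\omega^2v=0,\qquad v(0)=1 .
\]
The error in Eq.~\eqref{eq:I} is uniformly small at large $z$, so we may
exchange the limits. This gives
$r^2\Lambda_p^3I[\varphi_e]\to\mathcal I_p(q)$, where
\begin{equation}
\mathcal I_p(q)=\lim_{z\to\infty}z^{2p}
\left(\hat\omega v^2+v_z^2/\hat\omega\right)>0 . \label{eq:Ip}
\end{equation}
Since $\ell\to\infty$ and $r^2\Lambda_p^3\to0$, Eq.~\eqref{eq:IR} becomes
\begin{equation}
r^2\Lambda_p^3\,b=L\,\mathcal I_p(q)+o(1). \label{eq:scaling}
\end{equation}
For $p=2$, this is Eq.~\eqref{eq:dustscale}. For $p=1$, we have
$v=e^{-iz^2/2}M(\frac34+\frac{iq^2}4,\frac32,iz^2)$, where $M$ is Kummer's
function. Its large argument expansion (Ref.~\cite{DLMF}, Eq.~13.7.2) yields
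\begin{equation}
\mathcal I_1(q)=\frac{\pi e^{-\pi q^2/4}}
{\left|\Gamma\!\left(\frac34+\frac{iq^2}4\right)\right|^2}. \label{eq:I1}
\end{equation}

\section{WKB Estimates in Imaginary Time}
\label{app:B}

Here we prove Eq.~\eqref{eq:S}. Let $\Omega(x)=\sqrt{k^2+r^2(1-x^2)}$, and
fix a large constant $\kappa\ge2$, depending only on $\xi$. The range
$1\le\Omega(0)\le2\kappa$ is compact, and it is covered by the continuity of
$b$ and, for $\xi<1/6$, its positivity. We thus assume $\Omega(0)>2\kappa$.

Define $x_0=1-\delta$ by $\delta\,\Omega(x_0)=\kappa$. Then
$(1-x)\Omega\ge\kappa$ on $[0,x_0]$. The integral
$S_0=\int_0^{x_0}\Omega\,\dd x$ satisfies $S-\kappa\le S_0\le S$. Since
$S\ge\pi\Omega(0)/4$, we also have $S_0\ge\kappa/2$.

We first show that $\Re(y^*y_x)\le0$ at $x_0$. Integrating along the ray
$x=x_0+\varrho e^{i\pi/3}$ gives
\begin{equation}
-e^{i\pi/3}y^*y_x\big|_{x_0}
=\int_0^\infty\!\left(|y_x|^2+e^{2\pi i/3}Q|y|^2\right)\dd\varrho .
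\label{eq:ray}
\end{equation}
On this ray, $-2\pi/3<\arg(1-x^2)\le0$ and
$|1-x^2|\ge\frac{\sqrt3}2(1-x_0^2)$. Hence $k^2+r^2(1-x^2)$ lies in the same
sector and has modulus at least $\frac{\sqrt3}4\Omega(x_0)^2$. The remaining
term of $Q$ is $O(\delta^{-2})$, which is smaller by a factor
$O(\kappa^{-2})$. For large $\kappa$, the integrand in Eq.~\eqref{eq:ray}
therefore has its argument in $[-\pi/12,3\pi/4]$. This sector is convex, so
$|\arg(-y^*y_x)|\le5\pi/12$ at $x_0$.

Next, we apply the WKB theorem on $[0,x_0]$ with $f=\Omega$. We have
$|\Omega_x|\le\Omega/(1-x)$ and $|\Omega_{xx}|\le2\Omega/(1-x)^2$, so that
\[
\mathcal V\le C\int_0^{x_0}\frac{\dd x}{(1-x)^2\Omega}\le\frac C\kappa .
\]
With $X=\int_x^{x_0}\Omega$, there are real solutions $y_\pm$ such that
$y_\pm=\Omega^{-1/2}e^{\pm X}$ and
$y_{\pm,x}=\mp\Omega^{1/2}e^{\pm X}$, up to factors $1+O(1/\kappa)$. Writing
$y=A_+y_++A_-y_-$,
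\begin{multline*}
-\Re(y^*y_x)=|A_+|^2e^{2X}[1+O(1/\kappa)]\\
-|A_-|^2e^{-2X}[1+O(1/\kappa)] .
\end{multline*}
At $x_0$ the left-hand side is non-negative, so $|A_-|\le2|A_+|$. At $x=0$
it equals $1/2$ and $X=S_0$ is large, so $|A_+|^2\asymp e^{-2S}$.
Consequently,
\begin{equation}
\mathcal E\equiv\left(\Omega|y|^2+|y_x|^2/\Omega\right)\big|_{x_0}
\asymp e^{-2S}.
\end{equation}
By Eq.~\eqref{eq:flux}, $|b|\le\mathcal E$, which is the upper bound.

For the lower bound, let $\xi<1/6$. We use one term of Eq.~\eqref{eq:main}
or the other, according to the size of $k$. Suppose that $k^3\le r^2$, and
let $x_t=\sqrt{1+k^2/r^2}$ be the zero of $\Omega$. Then
\[
\frac{\pi\lambda}2=2\int_0^{x_t}\Omega\,\dd x\le2S+2k(x_t-1)\le2S+1,
\]
and $b>c\,\varepsilon\ge e^{-2S-1}$.

Suppose instead that $k^3>r^2$. The definition of $\delta$ gives
\[
k^2\delta^2+r^2\delta^3\le\kappa^2\le(k\delta)^2+2(k\delta)^3 .
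\]
The second inequality implies $k\delta\ge1$. The first shows that
$|U|\le C$ in the region $\delta/2\le|s|\le\delta$, $0\le\theta\le\pi$. By
Gronwall's inequality, $|w|^2+|w_\tau|^2$ is comparable throughout this
region to its value at $s=-\delta$, and hence to $\mathcal E$.

Now restrict to the part of the ray $\theta=\pi/3$ in this region, a
$t$ interval of length $\ln2$. The interpolation inequality
$\|w_\tau\|\le C(\|w\|+\|w_{\tau\tau}\|)$ in $L^2$, with $w_{\tau\tau}=Uw$,
gives $\int|w|^2\dd t\ge\mathcal E/C$. Moreover, $\Im U\ge\sqrt3/8$ there,
by Eq.~\eqref{eq:ImU}. Therefore $D\ge\mathcal E/C$, and
$b\ge(c^2-1)D\ge e^{-2S}/C$, which completes the proof.

\begin{thebibliography}{99}

\bibitem{Novello} M.~Novello and S.~E.~Perez Bergliaffa,
Phys. Rep. \textbf{463}, 127 (2008).

\bibitem{Battefeld} D.~Battefeld and P.~Peter,
Phys. Rep. \textbf{571}, 1 (2015).

\bibitem{Celani} D.~C.~F.~Celani, N.~Pinto-Neto, and S.~D.~P.~Vitenti,
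Phys. Rev. D \textbf{95}, 023523 (2017), arXiv:1610.04933.

\bibitem{Peter} P.~Peter, E.~J.~C.~Pinho, and N.~Pinto-Neto,
Phys. Rev. D \textbf{75}, 023516 (2007).

\bibitem{PintoNeto} N.~Pinto-Neto, E.~S.~Santini, and F.~T.~Falciano,
Phys. Lett. A \textbf{344}, 131 (2005).

\bibitem{Audretsch} J.~Audretsch and G.~Sch\"afer,
Phys. Lett. A \textbf{66}, 459 (1978).

\bibitem{Scardua} A.~Scardua, L.~F.~Guimar\~aes, N.~Pinto-Neto, and
G.~S.~Vicente, arXiv:1807.06118.

\bibitem{Quintin} J.~Quintin, Y.-F.~Cai, and R.~H.~Brandenberger,
arXiv:1406.6049.

\bibitem{Haro} J.~Haro and E.~Elizalde, arXiv:1505.07948.

\bibitem{Ageeva} Y.~A.~Ageeva and M.~A.~Stepanov, arXiv:2612.00124.

\bibitem{Fiol} B.~Fiol, M.~Komendyak, and J.~Ruiz-Ponsell,
arXiv:2401.02894.

\bibitem{Enomoto} S.~Enomoto and T.~Matsuda,
J. High Energy Phys. 03 (2021) 090, arXiv:2010.14835.

\bibitem{Hashiba} S.~Hashiba and Y.~Yamada,
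J. Cosmol. Astropart. Phys. 05 (2021) 022, arXiv:2101.07634.

\bibitem{Chung} D.~J.~H.~Chung and N.~Sudhir, arXiv:2408.11452;
D.~J.~H.~Chung, N.~Sudhir, and J.~Zhang, arXiv:2611.21271.

\bibitem{Hille} E.~Hille, \emph{Ordinary Differential Equations in the
Complex Domain} (Wiley, New York, 1976).

\bibitem{Pokrovskii} V.~L.~Pokrovskii and I.~M.~Khalatnikov,
Sov. Phys. JETP \textbf{13}, 1207 (1961).

\bibitem{Berry} M.~V.~Berry, J. Phys. A \textbf{15}, 3693 (1982).

\bibitem{Mukhanov} V.~F.~Mukhanov, H.~A.~Feldman, and R.~H.~Brandenberger,
Phys. Rep. \textbf{215}, 203 (1992).

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}
(Academic Press, New York, 1974).

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions},
\url{https://dlmf.nist.gov}.

\end{thebibliography}

\end{document}
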